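\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}

\title{A short proof of base change for Hilbert properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bary-Soroker, Fehm and Petersen
that the Hilbert property and the weak Hilbert property persist in
finitely generated extensions and in small extensions of the base field.
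Both follow from one lemma, which is proven by expanding the roots of a
polynomial in a basis over the base field.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Hilbert's irreducibility theorem has led to two ways of saying that a
variety has many rational points: the Hilbert property HP \cite{CTS,Serre}
and the weak Hilbert property WHP \cite{CZ}.
A survey of both can be found in \cite{FeJ}.

That these properties persist in finite extensions of the base field was
shown in \cite[Prop.~3.2.1]{Serre} for HP, and in \cite[Prop.~3.15]{CDJLZ}
for WHP of smooth proper varieties.
Bary-Soroker, Fehm and Petersen \cite[Thms.~1.1 and 1.2]{BFP} extended this
to finitely generated extensions and to {\em small} extensions, that is,
algebraic extensions in which each finite degree is attained by only
finitely many intermediate fields.
This note gives a simpler proof of their two theorems:

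\begin{theorem}[cf.\ Cor.~\ref{cor:fg}]\label{int:fg}
If a normal variety $X$ over a field $K$ of characteristic zero has HP
(respectively WHP), then $X_L$ has the same property for every finitely
generated extension $L/K$.
\end{theorem}

\begin{theorem}[cf.\ Cor.~\ref{cor:small}]\label{int:small}
If a normal variety $X$ over a field $K$ of characteristic zero has HP
(respectively WHP), then $X_L$ has the same property for every small
extension $L/K$.
\end{theorem}

We also obtain the sharper versions for thin and strongly thin sets given
in \cite{BFP} (Propositions \ref{prop:fg} and \ref{prop:small}).
As there, $X$ need not be smooth or proper, and $L/K$ need not be Galois.

The proof in \cite{BFP}, the only earlier one we know in this generality,
consists of three different arguments.
Finite extensions are handled by Weil restriction of covers.
For purely transcendental extensions a cover is spread out and specialized,
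and the constructibility theorems of \cite{EGA} ensure that it stays
irreducible, normal and ramified.
For small extensions a cover is descended to a finite subextension, its
fibers are bounded using universal openness, and the finite case is applied
twice.

We replace these by a single argument (Lemma \ref{lem:key}).
A cover of $X_L$ is generically given by one polynomial.
When this polynomial is specialized at $K$-points of $X$, its roots in $L$
stay in a finite-dimensional $K$-vector space, and their coordinates in that
space define the required covers of $X$.
The finite-dimensionality is a matter of counting degrees
(Lemmas \ref{lem:pure} and \ref{lem:small}).
No theorems on Weil restriction, spreading out or constructibility are
needed, and the case of finite extensions is proven along with the others.
Remark \ref{rem:credit} lists the ideas taken from earlier work.

\section{Extensions with bounded roots}

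\noindent
Our terminology is that of \cite{BFP}.
All fields have characteristic zero, and all tensor products are over the
field $K$.
Varieties are integral, separated and of finite type, and {\em covers} are
the finite surjective morphisms between normal varieties.
A cover $f$ is {\em ramified} if its sheaf of relative differentials
$\Omega_f$ is nonzero.
A set of $K$-points of a normal $K$-variety $X$ is {\em thin}
(resp.\ {\em strongly thin}) if one can make it non-dense in $X$ by removing
finitely many sets $f(Z(K))$, where each $f\colon Z\to X$ is a cover of degree
greater than one (resp.\ a ramified cover).
If $X(K)$ is not such a set, then $X$ has HP (resp.\ WHP).

We use the following standard facts about a normal $K$-variety $X$.
\begin{enumerate}[(F1)]
\item The normalization of $X$ in a finite extension of $K(X)$ is a cover of
$X$. If $Y\to X$ and $Z\to X$ are covers, every $K(X)$-embedding
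$K(Z)\to K(Y)$ comes from a cover $Y\to Z$ over $X$
(cf.\ \cite[II.6.3]{EGA}).
\item For every extension $L/K$ the scheme $X_L$ is normal
\cite[IV.6.14.2]{EGA}. It is integral if and only if $K(X)\otimes L$ is a
domain, and then its function field is the fraction field of this domain.
\item An unramified cover of $X$ is \'etale \cite[IV.18.10.1]{EGA}.
\end{enumerate}
Whenever we speak of covers of $X_L$ or of thin sets in $X_L$, it is
understood that $X_L$ is integral.
This is automatic if $X$ has HP or WHP, by (F2) and part (b) of the
following well-known lemma, applied to an affine open subset of $X$.

\begin{lemma}\label{lem:dense}
Let $W=\Spec(B)$ be an affine $K$-variety and $L/K$ any field extension.
\begin{enumerate}[(a)]
\item If $b\in B\otimes L$ vanishes on a subset of $W(K)$ that is dense in
$W$, then $b=0$.
\item If $W(K)$ is dense in $W$, then $K(W)\otimes L$ is a domain.
\end{enumerate}
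\end{lemma}

\begin{proof}
(a) Write $b=\sum_i b_i\otimes\lambda_i$ with $\lambda_i\in L$ linearly
independent over $K$. A zero of $b$ in $W(K)$ is a zero of every $b_i$, so
all $b_i$ are zero.

(b) If $bb'=0$ in $B\otimes L$, then $W(K)$ is the union of the zero sets of
$b$ and $b'$. As $W$ is irreducible, one of the two is dense, so $b=0$ or
$b'=0$ by (a). Thus $B\otimes L$ is a domain, and so is its localization
$K(W)\otimes L$.
\end{proof}

\begin{definition}\label{def:bounded}
A field extension $L/K$ has {\em bounded roots} if for every $n\geq1$ and
every finite-dimensional $K$-subspace $V$ of $L$, the set
$$
 R_n(V):=\{b\in L : b^n+a_1b^{n-1}+\dots+a_n=0
 \mbox{ for some }a_1,\dots,a_n\in V\}
$$
spans a finite-dimensional $K$-vector space.
\end{definition}

Finite extensions trivially have bounded roots.
The next lemma is the main step.

\begin{lemma}\label{lem:key}
Suppose that $L/K$ has bounded roots, that $X$ is a normal $K$-variety, and
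that $f\colon Z\to X_L$ is a cover.
Then there are finitely many covers $g_j\colon Y_j\to X$ such that
$$
 \big(f(Z(L))\cap X(K)\big)\setminus\bigcup\nolimits_j g_j(Y_j(K))
$$
is not dense in $X$, and $(g_j)_L=f\circ\alpha_j$ for covers
$\alpha_j\colon (Y_j)_L\to Z$.
\end{lemma}

\begin{proof}
Fix a nonempty affine open $U=\Spec(A)$ in $X$, and a primitive element
$\theta$ of $L(Z)/L(X_L)$ that is integral over $A\otimes L$.
As $Z$ and $X_L$ are normal, $\theta$ is regular on $f^{-1}(U_L)$ and its
minimal polynomial $P$ has coefficients in $A\otimes L$.
These lie in $A\otimes V$ for some finite-dimensional $K$-subspace $V$ of
$L$, so evaluating them at any $x\in U(K)$ gives a monic polynomial $P_x$ with
coefficients in $V$.
Let $e_1,\dots,e_m$ be a $K$-basis of the span of $R_{\deg P}(V)$, let
$\pi\colon U\times\Aa^m_K\to U$ be the projection, and put
$$
 \Sigma:=\{(x,c)\in U(K)\times K^m : P_x(c_1e_1+\dots+c_me_m)=0\}.
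$$
If $x\in U(K)$ is the image of $z\in Z(L)$, then $\theta(z)\in L$ is a root
of $P_x$. Hence $f(Z(L))\cap U(K)\subseteq\pi(\Sigma)$.

Let $W=\Spec(B)$ be one of the finitely many irreducible components of the
Zariski closure of $\Sigma$ in $U\times\Aa_K^m$, with its reduced structure,
and note that $\Sigma\cap W(K)$ is dense in $W$.
If $W$ does not dominate $U$, then $\pi(W(K))$ is not dense.
It therefore suffices to assume that $W$ dominates $U$ and to construct one
cover $g\colon Y\to X$, with $g_L$ factoring as required, such that
$\pi(W(K))\setminus g(Y(K))$ is not dense.

We have $A\subseteq B=A[\gamma_1,\dots,\gamma_m]$, where the $\gamma_i$ are
the restrictions of the coordinates of $\Aa^m_K$.
Put $F=K(X)$, $E=K(W)=F(\gamma_1,\dots,\gamma_m)$ and
$$
 \eta:=\sum_{i=1}^m\gamma_i\otimes e_i\in B\otimes L .
$$
Since $P(\eta)$ vanishes on $\Sigma\cap W(K)$, Lemma \ref{lem:dense} shows
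that $P(\eta)=0$ and that $E\otimes L$ is a domain.
The fraction field $M$ of $E\otimes L$ contains $L(X_L)$, over which $P$ is
irreducible and hence separable, so $P'(\eta)\neq0$.

We claim that $E/F$ is finite.
If $D\colon E\to E$ is an $F$-derivation, then $D\otimes{\rm id}$ is a
derivation of $E\otimes L$ that kills the coefficients of $P$.
Applying it to $P(\eta)=0$ gives
$$
 P'(\eta)\cdot\sum_{i=1}^m D(\gamma_i)\otimes e_i=0 .
$$
So the sum is zero, and as the $e_i$ are linearly independent over $K$, every
$D(\gamma_i)$ is zero. Thus $D=0$.
A finitely generated extension without nonzero derivations is finite
\cite[Ch.~VIII, \S5]{Lang}, which proves the claim.

Let $g\colon Y\to X$ be the normalization of the whole of $X$ in $E$.
The coordinate ring of $g^{-1}(U)$ is a finitely generated $A$-submodule of
$E=F[\gamma_1,\dots,\gamma_m]$, so it is contained in $B[1/a]$ for some
nonzero $a\in A$.
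Therefore $\pi|_W$ factors through $g$ on the open set $a\neq0$, and so
$\pi(W(K))\setminus g(Y(K))$ lies in the zero set of $a$.
Finally, $Y_L$ is a normal $L$-variety with function field $M$ by (F2).
By (F1), the $L(X_L)$-embedding $L(Z)\to M$, $\theta\mapsto\eta$, gives a
cover $\alpha\colon Y_L\to Z$ with $g_L=f\circ\alpha$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Suppose that $L/K$ has bounded roots and that $X$ is a normal $K$-variety.
Then every thin (resp.\ strongly thin) set in $X_L$ meets $X(K)$ in a set
that is thin (resp.\ strongly thin) in $X$.
\end{proposition}

\begin{proof}
For a proper closed subset $C$ of $X_L$, the set $C(L)\cap X(K)$ is not dense
in $X$, by Lemma \ref{lem:dense}(a) applied to an affine open subset of $X$.
It remains to treat $f(Z(L))\cap X(K)$, where $f\colon Z\to X_L$ is a cover
of degree greater than one (resp.\ a ramified cover).
By Lemma \ref{lem:key} we only need to check that a cover $g$ of $X$ inherits
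this property from $f$ if $g_L=f\circ\alpha$ for a cover $\alpha$.

For the degree, $\deg(g)=\deg(g_L)\geq\deg(f)$.
If $g$ is unramified, then $\Omega_{g_L}=0$, so its quotient $\Omega_\alpha$
vanishes and $\alpha$ is \'etale by (F3).
Hence $\alpha^*\Omega_f\cong\Omega_{g_L}=0$, and since $\alpha$ is flat and
surjective, $f$ is unramified.
\end{proof}

\begin{remark}\label{rem:credit}
Expanding an equation over $L$ in a basis over $K$ is the idea behind Weil
restriction. For finite $L/K$, the set $\Sigma$ is an explicit substitute for
the fiber product used in \cite[Prop.~3.2.1]{Serre},
\cite[Prop.~3.15]{CDJLZ} and \cite[Lemma 2.1]{BFP}, and concluding from a
factorization $g_L=f\circ\alpha$ is taken from those proofs.
What we add is that a finite-dimensional subspace of $L$, which need not be a
field, is enough, and that passing to the closure of $\Sigma$ makes the
necessary verifications elementary.

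The two degree bounds below are not new. The one in Lemma \ref{lem:small} is
the polynomial counterpart of \cite[Lemma 4.1]{BFP}. The one in
Lemma \ref{lem:pure} is classical, see \cite{vdDS} for bounds of this kind in
nonstandard form. Definition \ref{def:bounded} was suggested by the
nonstandard approach to Hilbertian fields of Gilmore--Robinson and Roquette
\cite{Roquette}.
\end{remark}

\section{Finitely generated extensions}

\noindent
In this section we deduce Theorem \ref{int:fg}.
All that is missing is a bound for roots in rational function fields.

\begin{lemma}\label{lem:pure}
A purely transcendental extension $K(t_1,\dots,t_r)/K$ has bounded roots.
\end{lemma}

\begin{proof}
Write $K[t]=K[t_1,\dots,t_r]$, and let $n$ and $V$ be as in
Definition \ref{def:bounded}.
Choose a nonzero $q\in K[t]$ with $qV\subseteq K[t]$, and a bound $d$ for the
total degrees of $q$ and of the elements of $qV$.
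For $b\in R_n(V)$, the element $u=qb$ satisfies an equation
$$
 u^n=-\sum_{i=1}^n q^ia_i\,u^{n-i},\qquad a_i\in V,
$$
in which $q^ia_i$ is a polynomial of degree at most $id$.
As $K[t]$ is integrally closed, $u\in K[t]$.
Moreover $\deg(u)\leq d$, since otherwise the left hand side would have larger
degree than every term on the right.
So $qR_n(V)$ lies in the finite-dimensional space of polynomials of degree at
most $d$.
\end{proof}

\begin{proposition}[{\cite[Prop.~3.2]{BFP}}]\label{prop:fg}
Suppose that $L/K$ is finitely generated and that $X$ is a normal
$K$-variety.
Then every thin (resp.\ strongly thin) set in $X_L$ meets $X(K)$ in a set
that is thin (resp.\ strongly thin) in $X$.
\end{proposition}

\begin{proof}
Let $K'\subseteq L$ be generated over $K$ by a transcendence basis.
The extension $L/K'$ has bounded roots because it is finite, and $K'/K$ has
bounded roots by Lemma \ref{lem:pure}.
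By (F2), $X_{K'}$ is a normal $K'$-variety.
Apply Proposition \ref{prop:bounded} first to $L/K'$ and then to $K'/K$.
\end{proof}

\begin{corollary}\label{cor:fg}
For normal $K$-varieties, HP and WHP are each preserved under base change to
finitely generated extensions $L$ of $K$.
\end{corollary}

\begin{proof}
If $X(L)$ is thin (resp.\ strongly thin) in $X_L$, then so is $X(K)$ in $X$
by Proposition \ref{prop:fg}.
\end{proof}

For thin subsets of the affine line, Proposition \ref{prop:fg} predates
\cite{BFP}, see \cite[Remark 3.4]{BG} and the reference given there.

\section{Small extensions}

\noindent
In this section we deduce Theorem \ref{int:small}, whose special case of the
projective line and a Galois extension is \cite[Prop.~16.11.1]{FJ}.

\begin{lemma}\label{lem:small}
A small extension $L/K$ has bounded roots.
\end{lemma}

\begin{proof}
Let $n$ and $V$ be as in Definition \ref{def:bounded}.
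As $L/K$ is algebraic, $d=[K(V):K]$ is finite, and $[K(b):K]\leq nd$ for
every $b\in R_n(V)$.
So $R_n(V)$ lies in the union of the finitely many intermediate fields of
degree at most $nd$ over $K$.
\end{proof}

\begin{proposition}[{\cite[Prop.~4.2]{BFP}}]\label{prop:small}
Suppose that $L/K$ is small and that $X$ is a normal $K$-variety.
Then every thin (resp.\ strongly thin) set in $X_L$ meets $X(K)$ in a set
that is thin (resp.\ strongly thin) in $X$.
\end{proposition}

\begin{proof}
Combine Lemma \ref{lem:small} with Proposition \ref{prop:bounded}.
\end{proof}

Applying this to the set $X(L)$ as before, we obtain:

\begin{corollary}\label{cor:small}
For normal $K$-varieties, HP and WHP are each preserved under base change to
small extensions $L$ of $K$.
\end{corollary}

\begin{remark}
In Proposition \ref{prop:bounded} it would not be enough to assume that the
algebraic closure of $K$ in $L$ is small over $K$.
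Indeed, $\Qq$ is algebraically closed in $L=\Qq(\!(t)\!)$, and $\Aa^1(\Qq)$ is
not thin in $\Aa^1_\Qq$ by Hilbert's theorem, but every $x\in\Qq$ lifts to an
$L$-point of the ramified double cover $y^2=1+tx$ of $\Aa^1_L$.
\end{remark}

\end{document}
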